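\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\im}{{\rm im}~}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\tors}{{\rm tors}}

\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Arboreal images and isogenies]{Isogenies control the image of the arboreal Galois representations attached to abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $F$, and let $\alpha \in A(F)$ be a strongly indivisible point. The Galois action on the division points of $\alpha$ gives a subgroup of $\widehat{\Z}^{2g} \rtimes G$, where $G$ is the image of the adelic Galois representation of $A$. We bound its index by a power of the degrees of the minimal isogenies in the isogeny class of $A$, with constants that depend only on $g$ and $[F:\Q]$. Nothing is assumed about $G$ or about the reduction of $A$. When $\End(A) = \Z$ we prove a converse, so that uniform boundedness of the index is equivalent to uniform boundedness of isogenies. A uniform bound follows for all $A$ from Coleman's conjecture, and unconditionally when $A$ has complex multiplication or has no nontrivial isogenies.
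\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{intro}

Let $A$ be an abelian variety of dimension $g$ over a number field $F$, and let $\alpha \in A(F)$. How often is the order of $\alpha$ modulo a prime $\mathfrak{p}$ divisible by a given integer? The answer is determined by the action of $G_F = \Gal(\overline{F}/F)$ on the division points of $\alpha$ (see \cite{JonesRouse}). We would like to know how small the image of this action can be as $A$ and $\alpha$ vary.

Let $T(A) = \prod_\ell T_\ell(A) \cong \widehat{\Z}^{2g}$ be the adelic Tate module, let $\rho_A : G_F \to \Aut(T(A))$ be the usual representation, and put $F_\infty = F(A_{\tors})$. Choose points $\beta_n$ with $\beta_1 = \alpha$ and $k\beta_{kn} = \beta_n$. The adelic arboreal representation is
\[
\omega_{A,\alpha} : G_F \to T(A) \rtimes \im \rho_A, \qquad
\sigma \mapsto \big((\sigma(\beta_n) - \beta_n)_n, \rho_A(\sigma)\big).
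\]
Let $W(\alpha) \subseteq T(A)$ be the image of $\Gal(\overline{F}/F_\infty)$. It does not depend on the choice of the $\beta_n$, and the index of $\im \omega_{A,\alpha}$ in $T(A) \rtimes \im \rho_A$ equals $|T(A) : W(\alpha)|$.

There are two visible reasons for this index to be large. The first is divisibility. Put $R = \End_F(A)$ and suppose that $\Z\alpha$ is Zariski dense in $A$. Then $\psi \mapsto \psi(\alpha)$ embeds $R$ in $A(F)/A(F)_{\tors}$. So there is a least positive integer $\delta(\alpha)$ such that, for all $\psi \in R$ and $k \geq 1$,
\[
\psi(\alpha) \in kA(F) + A(F)_{\tors} \quad \Longrightarrow \quad \delta(\alpha)\psi \in kR.
\]
We call $\alpha$ \emph{strongly indivisible} if $\Z\alpha$ is dense and $\delta(\alpha) = 1$. For elliptic curves with $R = \Z$ this is the notion introduced in \cite{LT}.

The second reason is that $\alpha$ may be the image of a rational point under an isogeny. Let $N(A)$ be the least positive integer with the following property: for every prime $\ell$ and all $A'$, $A''$ that are $F$-isogenous to $A$, there is an $F$-isogeny $A' \to A''$ such that $N(A)$ kills the $\ell$-primary part of its kernel. This integer exists by Faltings's theorem \cite{Faltings}. For an elliptic curve with $R = \Z$, it is the largest degree of a cyclic isogeny in the $F$-isogeny class. The goal of this paper is to show that $\delta(\alpha)$ and $N(A)$ suffice to bound the index in every dimension.

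The study of $W(\alpha)$ goes back to Ba\v{s}makov \cite{Bashmakov} and Ribet \cite{Ribet}. Proofs that its index is finite are given by Bertrand \cite{Bertrand} and Hindry \cite{Hindry}. Cerchia and Rouse \cite{CR} bounded the $\ell$-part of the index for strongly indivisible points on non-CM elliptic curves, in terms of $\ell$ and $[F:\Q]$. Lombardo and Tronto \cite{LT,LT2} gave an absolute bound on the adelic index for elliptic curves over $\Q$. These uniform results rest on strong information about the image of $\rho_A$, such as a uniform open image theorem. That theorem is known for one-parameter families \cite{CadoretTamagawa}, but not for all abelian varieties of a given dimension $g \geq 2$. Effective substitutes, such as \cite{Zywina}, involve the height of $A$ and an auxiliary prime of good reduction. See \cite{Lombardo} for a survey.

For $k \geq 1$, let $w(k)$ be the largest integer $n$ such that the exponent of $(\Z/n\Z)^\times$ divides $k$. Our main theorem is as follows.

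\begin{thm}
\label{main}
For each $g$ there is a positive integer $c = c(g)$ with the following property. Let $F$ be a number field of degree $m$, let $A/F$ be an abelian variety of dimension $g$, and let $\alpha \in A(F)$ generate a Zariski dense subgroup. Then $T(A)/W(\alpha)$ is killed by
\[
\delta(\alpha) \cdot \big(c \cdot w(cm) \cdot N(A)\big)^{c}.
\]
In particular, the index of $\im \omega_{A,\alpha}$ in $T(A) \rtimes \im \rho_A$ divides the $2g$-th power of this integer. If $\End_F(A) = \Z$, one may replace $m$ by $[F \cap \Q^{\rm ab} : \Q]$.
\end{thm}

\begin{rem}
For a non-CM elliptic curve, the bound in \cite{CR} for the $\ell$-adic version of this index is $\ell^{2d+2r+s}$. Here $d$ measures the divisibility of $\alpha$, $s$ measures isogenies, and $r$ measures the scalars in the Galois image. The integers $\delta(\alpha)$ and $N(A)$ play the roles of $\ell^d$ and $\ell^s$. Theorem~\ref{main} has no counterpart of $r$, and it treats all $\ell$ at once. It applies to several points on replacing $A$ by a power of $A$.
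\end{rem}

The dependence on $N(A)$ is correct up to the exponent. Let $\mathcal{K}(A)$ be the least common multiple of the exponents of the groups $T(A')/W(\alpha')$, where $A'$ runs over the $F$-isogeny class of $A$ and $\alpha' \in A'(F)$ is strongly indivisible.

\begin{thm}
\label{converse}
If $\End_F(A) = \Z$ and $A(F)$ is infinite, then $N(A)$ divides $\mathcal{K}(A)^2$, and $\mathcal{K}(A)$ divides $(c \cdot w(cm) \cdot N(A))^c$.
\end{thm}

\begin{cor}
\label{equiv}
Fix $g$, and consider the abelian varieties $A/F$ of dimension $g$ with $\End_{\overline{F}}(A) = \Z$. The following are equivalent.
\begin{enumerate}
\item For strongly indivisible $\alpha \in A(F)$, the index $|T(A) : W(\alpha)|$ is bounded in terms of $[F:\Q]$.
\item The integer $N(A)$ is bounded in terms of $[F:\Q]$.
\end{enumerate}
\end{cor}

We deduce Theorem~\ref{main} from a descent statement, in which only the isogenies of the factors of $A$ matter.

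\begin{thm}
\label{descent}
For each $g$ there is a positive integer $c = c(g)$ with the following property. Let $[F:\Q] = m$, and let $A/F$ have dimension $g$ and be $F$-isogenous to a product $\prod_i A_i$ (a single factor is allowed). Let $N$ be a common multiple of the $N(A_i)$, and put $B = (c \cdot w(cm) \cdot N)^c$. Then for every $F$-isogeny $\phi : A' \to A$ and every $\alpha \in A(F)$,
\[
\alpha \in \phi(A'(F_\infty)) \quad \Longrightarrow \quad B\alpha \in \phi(A'(F)).
\]
If $\End_F(A) = \Z$, one may replace $m$ by $[F \cap \Q^{\rm ab} : \Q]$.
\end{thm}

For example, $N(E) \leq 163$ for every elliptic curve $E/\Q$ by \cite{Mazur,Kenku}. Thus for products of $g$ elliptic curves over $\Q$, the integer $B$ can be taken to depend only on $g$. No bound on congruences between the factors is needed.

To obtain uniform bounds on the index, we combine Theorem~\ref{main} with the following known results.

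\begin{thmnonum}
Fix $g$ and $m$, and let $A$ have dimension $g$ over a number field $F$ of degree at most $m$.
\begin{enumerate}
\item[(i)] If $A'$ is $F$-isogenous to $A$, there are $F$-isogenies $A \to A'$ and $A' \to A$ of degree bounded in terms of $g$, $m$ and the stable Faltings height of $A$ \cite{GR}.
\item[(ii)] The $A$ that have complex multiplication over $\overline{\Q}$ fall into finitely many $\overline{\Q}$-isomorphism classes \cite{OS}.
\item[(iii)] Assume Coleman's conjecture, that abelian varieties of bounded dimension over number fields of bounded degree have only finitely many endomorphism rings. Then the bound in {\rm (i)} can be taken to depend only on $g$ and $m$ \cite{Remond}.
\end{enumerate}
\end{thmnonum}

\begin{cor}
\label{uniform}
There is a positive integer $C = C(g,m)$ such that the following hold whenever $[F:\Q] \leq m$, $\dim A = g$, and $\alpha \in A(F)$ is strongly indivisible.
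\begin{enumerate}
\item If $A[\ell]$ is an irreducible $G_F$-module, then the $\ell$-part of $|T(A) : W(\alpha)|$ divides $C$.
\item If $A$ has complex multiplication over $\overline{F}$, then $|T(A) : W(\alpha)|$ divides $C$.
\item If Coleman's conjecture is true, then $|T(A) : W(\alpha)|$ always divides $C$.
\end{enumerate}
Whenever the index divides $C$, the primes $\mathfrak{p}$ for which the order of $\alpha \bmod \mathfrak{p}$ is divisible by a given integer $k$ have lower density at least $(kC)^{-4g^2-2g}$.
\end{cor}

We do not prove that $N(A)$ is uniformly bounded, so we do not obtain an unconditional uniform bound for all $A$. By Corollary~\ref{equiv}, such a bound would imply uniform boundedness of torsion when $\End_{\overline{F}}(A) = \Z$, since the order of a rational torsion point then divides $N(A)$. For non-CM elliptic curves, Turcas \cite{Turcas} derives a bound on $N(A)$ from the Bombieri--Lang conjecture and reports an announced proof of that conjecture; we use neither. Our argument does not give an explicit value of $c(g)$.

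The classical proofs kill a cohomology group by a scalar in the Galois image. We instead use an element whose eigenvalues stay away from all relations $\lambda_i\lambda_j = \lambda_k$. Serre \cite{Serre} used a condition of this kind, for a Frobenius element, to prove the vanishing of Lie algebra cohomology over $\Q_\ell$. Proposition~\ref{fixed} is a uniform integral version of his criterion. Frobenius elements are of no use for our purpose, because $A$ may have bad reduction at all small primes. The main step is Proposition~\ref{element}, which produces a suitable element from $N(A)$ alone. Its arithmetic input is a determinant computation taken from Faltings's proof of the isogeny theorem.

\section{Proof of Theorem~\ref{main}}

Put $n = 2g$ and $V_\ell(A) = T_\ell(A) \otimes \Q_\ell$. By \cite{Faltings}, $V_\ell(A)$ is semisimple, and it is irreducible if $\End_F(A) = \Z$. Every $G_F$-stable lattice in $V_\ell(A)$ is the Tate module of an abelian variety that is $F$-isogenous to $A$.

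For $h \in \GL_n(\Z_\ell)$ with eigenvalues $\lambda_1, \ldots, \lambda_n$, define
\[
\Delta(h) = \prod_{1 \leq i,j,k \leq n} (\lambda_i\lambda_j - \lambda_k).
\]
This is a polynomial over $\Z$ in the coefficients of the characteristic polynomial of $h$. Up to a unit, it is the resultant of the characteristic polynomials of $h$ on $\Z_\ell^n$ and of conjugation by $h$ on $M_n(\Z_\ell)$. The factors with $j = k$ show that $\det(h-1)$ divides $\Delta(h)$.

\begin{lem}
\label{lattice}
Let $A_0/F$ be an abelian variety with $N(A_0) \mid N$. Let $U \subseteq V_\ell(A_0)$ be an irreducible subrepresentation, and let $D$ be its algebra of equivariant endomorphisms. Then $U$ contains a stable lattice $T_U$ with the following property.
\begin{enumerate}
\item[(L)] The lattices $\eta T_U$ with $\eta \in D^\times$ are totally ordered by inclusion, and for every stable lattice $\Lambda \subseteq U$ there is an $\eta \in D^\times$ with $N\Lambda \subseteq \eta T_U \subseteq \Lambda$.
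\end{enumerate}
\end{lem}

\begin{proof}
The algebra $D$ is a division algebra over $\Q_\ell$. Its maximal order $\mathcal{O}_D$ contains $\eta$ or $\eta^{-1}$ for each $\eta \in D^\times$. Choose $T_U$ stable under both $G_F$ and $\mathcal{O}_D$. Then the $\eta T_U$ are totally ordered.

Write $V_\ell(A_0) = U^a \oplus V'$, where $U$ does not occur in $V'$, and choose a stable lattice $T' \subseteq V'$. Put $L_1 = T_U^a \oplus T'$ and $L_2 = \Lambda^a \oplus T'$. By the definition of $N(A_0)$, there is an equivariant automorphism $\theta$ with $NL_2 \subseteq \theta L_1 \subseteq L_2$. The projection of $\theta L_1$ to the first copy of $U$ has the form $\eta_1T_U + \cdots + \eta_aT_U$ with $\eta_i \in D$. This sum equals its largest term, and it lies between $N\Lambda$ and $\Lambda$.
\end{proof}

\begin{lem}
\label{det}
Put $c_0 = 2\,|\GL_n(\Z/15\Z)|$. There are $\sigma \in G_F$ and $z \in \Z_\ell^\times$ such that
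\[
\det(\sigma \mid U)^2 = z^{\dim U}
\]
for every subrepresentation $U \subseteq V_\ell(A)$, and $z^k - 1$ divides $w(c_0mk)$ in $\Z_\ell$ for every $k \geq 1$. If $\End_F(A) = \Z$, one may replace $m$ by $m_0 = [F \cap \Q^{\rm ab} : \Q]$.
\end{lem}

\begin{proof}
Let $u$ be a topological generator of $\Z_\ell^\times$ if $\ell$ is odd, and let $u = 5$ if $\ell = 2$. For even $k$ we have $\ord_\ell(u^k - 1) = \ord_\ell(w(k))$. Let $\chi$ be the $\ell$-adic cyclotomic character. If $\End_F(A) = \Z$, the only nonzero $U$ is $V_\ell(A)$, whose determinant is $\chi^g$. The index of $\chi(G_F)$ in $\Z_\ell^\times$ divides $m_0$, so we may choose $\sigma$ with $z = \chi(\sigma) = u^{m_0}$.

In general, $A$ is semistable over $F' = F(A[15])$, and $m' = [F':\Q]$ divides $c_0m$. Hence the character $\det U$ of $G_{F'}$ is unramified at the finite places not dividing $\ell$. At a place $v \mid \ell$ the representation $V_\ell(A)$ is semistable (see \cite{CI}). So $\det U$ is a semistable character with values in $\Q_\ell^\times$, and it agrees on inertia with $\chi^{t_v}$ for some integer $t_v$. Put $t = \sum_{v \mid \ell} [F'_v : \Q_\ell]\,t_v$.

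View $\det U$ as an id\`ele class character, with uniformizers corresponding to arithmetic Frobenius elements. Let $q \neq \ell$ be a rational prime above which $A$ has good reduction. Evaluating at the principal id\`ele $q$ gives
\[
q^{t} = \prod_{v \mid q} \det({\rm Frob}_v \mid U)^{\ord_v(q)}.
\]
By Weil's theorem the right side has absolute value $q^{m'\dim U/2}$, so $2t = m'\dim U$. Let $\sigma \in G_{F'}$ lift the Artin symbol of the id\`ele that is $u^{-1}$ at all $v \mid \ell$ and $1$ elsewhere. Then $\det(\sigma \mid U) = u^t$, and we take $z = u^{m'}$.
\end{proof}

The next proposition is purely algebraic. Its constant does not depend on $\ell$.

\begin{prop}
\label{element}
Given positive integers $n$ and $e$, there is a positive integer $c_1$ with the following property. Let $\ell$ be a prime, and let $U_1, \ldots, U_r$ be irreducible $\Q_\ell$-representations of a group $G$, of total dimension $n$. Suppose that each $U_j$ has a stable lattice satisfying {\rm (L)} for the integer $N$. Suppose also that $\sigma \in G$ and $z \in \Z_\ell^\times$ satisfy $\det(\sigma \mid U_j)^2 = z^{\dim U_j}$ for all $j$. Then there is a $\tau \in G$ such that $\Delta(\tau^e)$, computed on $\bigoplus U_j$, divides
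\[
\big(c_1! \cdot N \cdot (z^{c_1!} - 1)\big)^{c_1}.
\]
\end{prop}

\begin{proof}
Suppose not. For each $i \geq 1$ choose a counterexample with $c_1 = i$, and mark its data with the subscript $i$. Put $b_i = i! \cdot N_i \cdot (z_i^{i!} - 1)$, which is necessarily nonzero. Fix a nonprincipal ultrafilter on the indices; ``almost all'' refers to it. The number $r$ and the dimensions $n_j = \dim U_j$ are constant for almost all $i$.

Let $\mathcal{O}$ be the ultraproduct of the rings $\Z_{\ell_i}$. It is a valuation ring. Write $G$, $\sigma$, $z$, $N$ and $b$ for the ultraproducts of the corresponding data. The ring $\mathcal{O}' = \mathcal{O}[1/b]$ is also a valuation ring, with maximal ideal
\[
\mathfrak{m} = \{x \in \mathcal{O} : x \text{ divides } b^k \text{ for no integer } k \geq 1\}.
\]
Let $\Bbbk = \mathcal{O}'/\mathfrak{m}$. The elements $N$, $k$ and $z^k - 1$, for integers $k \geq 1$, all divide $b$. Hence $N$ is a unit of $\mathcal{O}'$, the field $\Bbbk$ has characteristic zero, and $z$ has infinite order in $\Bbbk^\times$. By the choice of the counterexamples,
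\begin{equation}
\label{vanish}
\Delta(\tau^e) \in \mathfrak{m} \quad \text{for all } \tau \in G.
\end{equation}
For each $j$, the ultraproduct of the given lattices is a free $\mathcal{O}$-module of rank $n_j$. Tensoring with $\Bbbk$ gives a representation $M_j$ of $G$.

\emph{Step 1: all composition factors of $M_j$ are isomorphic.} Fix $j$. Denote the lattices by $T_i$ and their ultraproduct by $T$, and put $M = M_j$. Let $S \subseteq M$ be a subrepresentation. Lift a basis of $S$ to $T \otimes \mathcal{O}'$, and let $\widetilde{S}$ be the intersection of $T$ with the span of the lifts over the fraction field. Then $T/\widetilde{S}$ is finitely generated and torsion-free, hence free. So $\widetilde{S}$ is a direct summand of $T$ with $\widetilde{S} \otimes \Bbbk = S$. A basis of $T$ adapted to $\widetilde{S}$ comes from bases of the $T_i$ for almost all $i$, and these define summands $\widetilde{S}_i \subseteq T_i$.

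Consider the entries of the matrices of the maps $\widetilde{S}_i \to T_i/\widetilde{S}_i$ induced by all elements of $G_i$, together with the element $\ell_ib_i^i$. Let $t_i$ be one of these of least valuation. Then
\[
\Lambda_i = \widetilde{S}_i + t_iT_i
\]
is a $G_i$-stable lattice. The element $t = (t_i)$ is either $(\ell_ib_i^i)$ or such a matrix entry of an element of $G$. In both cases $t \in \mathfrak{m}$, in the second because $S$ is stable.

By (L) there is an equivariant $\eta_i$ with $N_i\Lambda_i \subseteq \eta_iT_i \subseteq \Lambda_i$. Since $N$ is a unit of $\mathcal{O}'$ and $t \in \mathfrak{m}$, the map $\eta = (\eta_i)$ induces an equivariant endomorphism of $M$ with image $S$. Thus every subrepresentation of $M$ is a quotient of $M$. The first part of (L) shows moreover that the subrepresentations are totally ordered, so $M$ has a unique irreducible quotient $S_j$. Every composition factor of $M$ is a quotient of a subrepresentation, hence of $M$, and is therefore isomorphic to $S_j$.

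\emph{Step 2: the Zariski closure $\mathbf{G}$ of $G$ in $\GL(\bigoplus S_j)$ contains the scalars.} The $\Bbbk$-group $\mathbf{G}$ has a faithful semisimple representation, so $\mathbf{G}^0$ is reductive. Let $Z_0$ be the connected center of $\mathbf{G}^0$. The component group of $\mathbf{G}$ and the absolute Galois group of $\Bbbk$ together act on the cocharacters of $Z_0$ through a finite group. The invariant cocharacters generate a split torus $Z$ that is central in $\mathbf{G}$.

A character of $\mathbf{G}$ defined over $\Bbbk$ restricts to an invariant character of $Z_0$. If it is trivial on $Z$, then averaging cocharacters shows that it is trivial on $Z_0$. It is then trivial on $\mathbf{G}^0$, and so has finite order.

Since $Z$ is split and central and $S_j$ is irreducible, $Z$ acts on $S_j$ through a single character $\theta_j$. The $\theta_j$ embed $Z$ in $\mathbb{G}_m^r$. To show that the image contains the diagonal, it suffices to show that every relation $\prod \theta_j^{a_j} = 1$ has $\sum a_j = 0$. After scaling, we may write $a_j = 2n_ja_j'$ with $a_j' \in \Z$. By Step 1, $\det M_j$ is a power of $\det S_j$. It is therefore a character of $\mathbf{G}$, and its restriction to $Z$ is $\theta_j^{n_j}$. So $\prod (\det M_j)^{2a_j'}$ is trivial on $Z$ and has finite order. Its value at $\sigma$ is $z^{\sum n_ja_j'}$. As $z$ has infinite order, $\sum a_j = 0$.

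\emph{Step 3.} The function $\tau \mapsto \Delta(\tau^e)$, computed on the semisimplification of $\bigoplus M_j$, is regular on $\mathbf{G}$. By \eqref{vanish} it vanishes on $G$, hence on $\mathbf{G}$. But its value at a scalar $x$ is $(x^{2e} - x^e)^{n^3}$, which is nonzero for $x = 2$. This contradicts Step 2.
\end{proof}

Next we give a replacement for Sah's lemma. We let $\Z_\ell^n \rtimes \GL_n(\Z_\ell)$ act on $\Q_\ell^n$ by affine transformations.

\begin{prop}
\label{fixed}
There is a positive integer $c_2 = c_2(n)$ with the following property. Let $H$ be a closed subgroup of $\Z_\ell^n \rtimes \GL_n(\Z_\ell)$, and let $W = H \cap \Z_\ell^n$. Suppose that $h$ is the linear part of an element of $H$ and that $\Delta(h) \neq 0$. Then there is an $x \in \Q_\ell^n$ such that
\[
\big(c_2! \cdot \Delta(h)\big)^{c_2}(\gamma x - x) \in W \quad \text{for all } \gamma \in H.
\]
\end{prop}

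\begin{proof}
Put $T = \Z_\ell^n$, $V = \Q_\ell^n$ and $G = H/W \subseteq \GL(T)$. By Theorem E of \cite{Nori}, there is a constant $\ell_0(n)$ such that $H^1(\Gamma, \F_\ell^n) = 0$ whenever $\ell > \ell_0$ and $\Gamma \subseteq \GL_n(\F_\ell)$ acts semisimply.

\emph{Case 1: $\ell > \ell_0$ and $\ell \nmid \Delta(h)$.} Fix a composition series of the $G$-module $T/\ell T$, and let $S$ be one of its factors. Let $\mathfrak{a} \subseteq \End(T)$ consist of the endomorphisms that send each term of the series into the next smaller one. Put $P_k = G \cap (1 + \mathfrak{a}^k)$. These groups form a basis of neighborhoods of the identity, and $G/P_1$ acts faithfully on the semisimplification of $T/\ell T$. Hence $H^1(G/P_1, S) = 0$.

A nonzero continuous equivariant homomorphism $P_1 \to S$ would exhibit $S$ as a quotient of some $P_k/P_{k+1} \subseteq \mathfrak{a}^k/\mathfrak{a}^{k+1}$. Then $S$ would be a subquotient of both $T$ and $\End(T)$. The two characteristic polynomials of $h$ would both kill $S$, and so would their resultant. This is impossible because $\ell \nmid \Delta(h)$. By inflation-restriction, $H^1(G,S) = 0$.

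By induction on the length and passage to the limit, $H^1(G, T/W) = 0$. The translation parts of the elements of $H$ define a cocycle $G \to T/W$. Since it is a coboundary, there is an $x \in T$ with $\gamma x - x \in W$ for all $\gamma \in H$.

\emph{Case 2: $\ell$ divides $\ell_0! \cdot \Delta(h)$.} Here we may lose a power of $\ell$ whose exponent depends only on $n$. View $H$ inside $\GL_{n+1}(\Z_\ell)$. Its elements that are congruent to the identity modulo $\ell^2$ form a torsion-free pro-$\ell$ group of rank at most $(n+1)^2$. By Theorems 3.10 and 4.5 of \cite{DDMS}, this group has a characteristic uniform subgroup $H_0$ whose index is at most a power of $\ell$ with exponent depending only on $n$. Thus $H_0$ is normal in $H$, of index $I \leq \ell^{a}$ with $a = a(n)$. As $H_0$ is uniform, $\mathfrak{L} = \log H_0$ is a Lie algebra over $\Z_\ell$ with $[\mathfrak{L},\mathfrak{L}] \subseteq \ell\mathfrak{L}$ (see Chapters 4 and 9 of \cite{DDMS}). It is stable under conjugation by $H$.

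Let $\tilde{h} \in H$ have linear part $h$. Since $\det(h-1) \neq 0$, it has a fixed point $x_0 \in V$. Using $x_0$ as the origin, write elements of $\mathfrak{L}$ as pairs $(v,X) \in V \oplus \End(V)$. Conjugation by $\tilde{h}$ is then $(v,X) \mapsto (hv, hXh^{-1})$. By the description of $\Delta(h)$ as a resultant, some polynomial over $\Z_\ell$ in this operator is the map $(v,X) \mapsto (\Delta(h)v, 0)$. The exponential of $(\Delta(h)v,0)$ is a translation. Putting $W_0 = W \cap H_0$, we conclude that
\[
\Delta(h)v \in W_0 \quad \text{for all } (v,X) \in \mathfrak{L}.
\]
The relation $[\mathfrak{L},\mathfrak{L}] \subseteq \ell\mathfrak{L}$ gives $XW_0 \subseteq \ell W_0$. Since $\ord_\ell((k+1)!) \leq k$, the element $\gamma = \exp(v,X)$ of $H_0$ satisfies
\[
\Delta(h)(\gamma x_0 - x_0) = \sum_{k \geq 0} \frac{X^k}{(k+1)!}\,\Delta(h)v \in W.
\]
Let $\gamma_1, \ldots, \gamma_I$ represent $H/H_0$, and put $x = I^{-1}\sum \gamma_ix_0$. The group $H$ permutes the points $\gamma_ix_0$ modulo the stable submodule $\Delta(h)^{-1}W$. Hence $I\Delta(h)(\gamma x - x) \in W$ for all $\gamma \in H$. Finally, $I\Delta(h)$ divides $(\ell_0! \cdot \Delta(h))^{a+1}$ in $\Z_\ell$.
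\end{proof}

We also need to compare the $\ell$-adic and adelic images. Let $H_\ell$ be the image of $G_F$ in $T_\ell(A) \rtimes \Aut(T_\ell(A))$, and put $W_\ell = H_\ell \cap T_\ell(A)$. This group contains the $\ell$-primary component $W(\alpha)_\ell$ of $W(\alpha)$.

\begin{lem}
\label{entangle}
There is a positive integer $e = e(n)$ such that $(\tau^e - 1)^2W_\ell \subseteq W(\alpha)_\ell$ for every $\tau \in G_F$.
\end{lem}

\begin{proof}
For a prime $q \neq \ell$, let $\Gamma_q$ be the image of $G_F$ in $\Aut(T_q(A))$. We claim that there are normal subgroups $\Gamma_q^3 \subseteq \Gamma_q^2 \subseteq \Gamma_q^1$ of $\Gamma_q$ such that
\begin{itemize}
\item $|\Gamma_q : \Gamma_q^1|$ divides an integer $e$ depending only on $n$;
\item $\Gamma_q^1/\Gamma_q^2$ is a product of nonabelian finite simple groups;
\item $\Gamma_q^2/\Gamma_q^3$ is central in $\Gamma_q^1/\Gamma_q^3$, and $\Gamma_q^3$ is a pro-$q$ group.
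\end{itemize}
Take $\Gamma_q^3$ to be the kernel of the action on the semisimplification of $A[q]$. The quotient has no nontrivial normal $q$-subgroup. So Theorem 0.2 of \cite{LP} gives the claim, except that $\Gamma_q^2/\Gamma_q^3$ is only asserted to be abelian of order prime to $q$. The group $\Gamma_q$ permutes the at most $n$ eigencharacters of this abelian group, so its centralizer is normal of index at most $n!$. Intersecting $\Gamma_q^1$ with this centralizer proves the claim.

Let $\Gamma$ be the image of $G_F$ in $\prod_{q \neq \ell}\Gamma_q$. The group $\Theta = \Gal(F_\infty/F(A[\ell^\infty]))$ embeds in $\Gamma$ as a closed normal subgroup. The abelian pro-$\ell$ group $M = W_\ell/W(\alpha)_\ell$ is a quotient of $\Theta$, compatibly with the action of $G_F$. Let $M^i \subseteq M$ be the image of $\Theta^i = \Theta \cap \prod_q \Gamma_q^i$.

Since $\tau^e$ maps into $\prod_q \Gamma_q^1$, it acts trivially on $M/M^1$ and on $M^2/M^3$. The order of $\Theta^3$ is prime to $\ell$, so $M^3 = 0$. The projection of $\Theta^1/\Theta^2$ to each $\Gamma_q^1/\Gamma_q^2$ is normal, and hence is a product of nonabelian simple groups. Thus $\Theta^1/\Theta^2$ is a subdirect product of nonabelian finite simple groups. It has no nontrivial continuous abelian quotient, so $M^1 = M^2$. It follows that $(\tau^e - 1)^2$ kills $M$.
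\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
The group $A(F)/\phi(A'(F))$ is finite, so we may work with one prime $\ell$ at a time. Let $e$ be as in Lemma~\ref{entangle}. Every irreducible constituent of $V_\ell(A)$ occurs in some $V_\ell(A_i)$. By Lemmas~\ref{lattice} and~\ref{det}, Proposition~\ref{element} applies. It gives a $\tau \in G_F$ such that the image $h$ of $\tau^e$ in $\Aut(T_\ell(A))$ satisfies
\begin{equation}
\label{bound}
\Delta(h) \ \text{ divides } \ \big(c_1! \cdot N \cdot w(c_0 \cdot c_1! \cdot m)\big)^{c_1}.
\end{equation}
If $\End_F(A) = \Z$, this holds with $m_0$ in place of $m$.

Suppose that $\alpha \in \phi(A'(F_\infty))$. Choosing the $\beta_k$ to be images of division points of a preimage of $\alpha$ in $A'(F_\infty)$, we see that $W(\alpha) \subseteq \phi(T(A'))$. Since $\det(h-1)$ divides $\Delta(h)$, Lemma~\ref{entangle} gives
\[
\Delta(h)^2W_\ell \subseteq \phi(T_\ell(A')).
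\]
Put $b = \Delta(h)^2(c_2! \cdot \Delta(h))^{c_2}$. By Proposition~\ref{fixed}, applied to $H_\ell$, there is an $x \in V_\ell(A)$ such that the cocycle $\gamma \mapsto b(\gamma x - x)$ takes values in $\phi(T_\ell(A'))$. Here $\gamma \in G_F$ acts on $x$ affinely, so this cocycle represents the Kummer class of $b\alpha$ in $H^1(F,V_\ell(A))$. That class is therefore the image under $\phi$ of some $y \in H^1(F,T_\ell(A'))$.

The map $\phi : A'(F) \otimes \Q_\ell \to A(F) \otimes \Q_\ell$ is an isomorphism, so a nonzero multiple of $y$ lies in $A'(F) \otimes \Z_\ell$. The quotient of $H^1(F,T_\ell(A'))$ by $A'(F) \otimes \Z_\ell$ is the Tate module of $H^1(F,A')$, which is torsion-free. Hence $y \in A'(F) \otimes \Z_\ell$, and $b\alpha - \phi(y) \in A(F)[\ell^\infty]$. This last group is fixed by $h$, so it is killed by $\Delta(h)$. Thus
\[
\Delta(h)\,b\,\alpha \in \phi(A'(F) \otimes \Z_\ell).
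\]
By \eqref{bound}, $\Delta(h)b$ divides $(c \cdot w(cm) \cdot N)^c$ for some $c$ depending only on $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B$ be the integer in Theorem~\ref{descent} for $N = N(A)$. Fix a prime $\ell$ and an integer $k \geq 1$. The open subgroup $W(\alpha) + \ell^kT(A)$ is Galois stable, so it equals $\phi(T(A'))$ for some $F$-isogeny $\phi : A' \to A$. The group $\Gal(\overline{F}/F_\infty)$ acts on $\phi^{-1}(\alpha)$ through the image of $W(\alpha)$ in $T(A)/\phi(T(A')) \cong \ker\phi$, which is trivial. So $\alpha \in \phi(A'(F_\infty))$, and Theorem~\ref{descent} gives $B\alpha \in \phi(A'(F))$.

By the definition of $N$, there is an $F$-isogeny $\theta : A \to A'$ whose kernel is killed by $aN$, for some integer $a$ prime to $\ell$. Then $aN \cdot A'(F) \subseteq \theta(A(F))$. Putting $\eta = \phi\theta \in R$, we obtain $aNB\alpha \in \eta(A(F))$. Choose $\psi \in R$ such that $\psi\eta$ is multiplication by a positive integer $j$. Then $aNB\psi(\alpha) \in jA(F)$, and so $\delta(\alpha)aNB\psi \in jR$. In other words, $\delta(\alpha)aNB\eta^{-1} \in R$. It follows that
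\[
\delta(\alpha)NB \cdot T_\ell(A) \subseteq \eta(T_\ell(A)) \subseteq W(\alpha)_\ell + \ell^kT_\ell(A).
\]
Let $k \to \infty$ and then vary $\ell$. We find that $\delta(\alpha)NB$ kills $T(A)/W(\alpha)$. The theorem follows on replacing $c$ by $2c$.
\end{proof}

\section{Proof of Theorem~\ref{converse} and the Corollaries}

\begin{proof}[Proof of Theorem~\ref{converse}]
The second assertion follows from Theorem~\ref{main}, because $N(A)$ depends only on the isogeny class. For the first, write $\mathcal{K} = \mathcal{K}(A)$ and let $A'$, $A''$ be $F$-isogenous to $A$. Both have endomorphism ring $\Z$, so their strongly indivisible points are those that are primitive in the Mordell--Weil lattice. Choose such a point $\alpha' \in A'(F)$. Some rational multiple $\theta$ of an isogeny $A' \to A''$ sends $\alpha'$, modulo torsion, to a strongly indivisible point $\alpha'' \in A''(F)$.

The varieties $A'$ and $A''$ have the same torsion field. The formation of $W$ commutes with isogenies and is unaffected by adding torsion points. Hence $\theta(W(\alpha')) = W(\alpha'')$, and so
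\[
\mathcal{K}\theta(T(A')) \subseteq W(\alpha'') \subseteq T(A''), \qquad
\mathcal{K}T(A'') \subseteq W(\alpha'') \subseteq \theta(T(A')).
\]
The first chain shows that $\mathcal{K}\theta$ is an isogeny. The second shows that its kernel is killed by $\mathcal{K}^2$. Therefore $N(A)$ divides $\mathcal{K}^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
Theorem~\ref{main} shows that (2) implies (1). Conversely, assume (1). By Zarhin's trick, $(A \times A^\vee)^4$ is principally polarized over $F$. It therefore has a finite map to $\mathbb{P}^{8g}_F$ of degree bounded in terms of $g$. Taking preimages of rational points and projecting to $A$, we get infinitely many points of $A$ whose degree over $F$ is bounded in terms of $g$. By Northcott's theorem, only finitely many of them are torsion.

Thus $A(F')$ is infinite for an extension $F'/F$ of degree bounded in terms of $g$. By (1) and Theorem~\ref{converse}, $N(A_{F'})$ is bounded in terms of $[F:\Q]$. Since $\End_{\overline{F}}(A) = \Z$, every $F'$-isogeny between two members of the $F$-isogeny class of $A$ is defined over $F$. So $N(A)$ divides $N(A_{F'})$.
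\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
If $A[\ell]$ is irreducible, then all stable lattices in $V_\ell(A)$ are homothetic, so $\ell \nmid N(A)$. In cases (2) and (3), the results quoted in Section~\ref{intro} bound $N(A)$ in terms of $g$ and $m$. Each of (1)--(3) now follows from Theorem~\ref{main}.

Suppose that $C \cdot T(A) \subseteq W(\alpha)$, and let $L = F(A[kC],\beta_{kC})$. Then $\Gal(L/F)$ contains an element that fixes $A[kC]$ and moves $\beta_{kC}$ by a point $v$ of order $k$. Let $\mathfrak{p} \nmid kC$ be a prime of good reduction with this Frobenius element, and let $j$ be the order of $\alpha \bmod \mathfrak{p}$. The reduction of $j\beta_{kC}$ is $kC$-torsion, so it is fixed by Frobenius. Hence $jv = 0$, and $k \mid j$. Since $[L:F] \leq (kC)^{4g^2+2g}$, the Chebotarev density theorem gives the last assertion.
\end{proof}

\end{document}
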